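\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}
\newtheorem{definition}{\sc Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title[Splash and splat singularities for viscous MHD]
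{On prescribed splash and splat singularities, and on splashes of convex drops,
for the viscous and non-resistive incompressible magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two results are proved for the free-boundary problem of the viscous and non-resistive incompressible magnetohydrodynamic (MHD) equations in dimensions two and three. First, every smooth self-touching domain, with any smooth divergence-free magnetic field tangent to its boundary, is attained exactly by a smooth solution at its first time of contact. In particular, splat singularities occur. Second, a splash singularity can form from a convex initial domain, so the free surface need not start close to self-intersection. Both results apply to the Navier--Stokes equations, and they appear to be new in that case as well.
\end{abstract}

\maketitle

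\section{Introduction}

Let $d\in\{2,3\}$ and $\nu>0$. We study an incompressible, viscous and perfectly conducting fluid which occupies a bounded moving domain $\Omega(t)\subset\R^d$. Its velocity $u$, magnetic field $H$ and total pressure $P$ satisfy
\begin{subequations}\label{MHD}
\begin{alignat}{2}
u_t+u\cdot\nabla u+\nabla P&=\tfrac1{4\pi}H\cdot\nabla H+\nu\Delta u\quad&&\text{in }\Omega(t),\\
H_t+u\cdot\nabla H&=H\cdot\nabla u&&\text{in }\Omega(t),\\
\dv u=\dv H&=0&&\text{in }\Omega(t).
\end{alignat}
\end{subequations}
On the free surface $\Gamma(t)=\p\Omega(t)$, with outer unit normal $\mathbf n$ and normal velocity $\mathcal V$, we impose
\begin{equation}\label{BC}
\nu(\Def u)\mathbf n-P\mathbf n=0,\qquad H\cdot\mathbf n=0,\qquad \mathcal V=u\cdot\mathbf n,
\end{equation}
where $\Def u=\nabla u+\nabla u^T$. For $H=0$ this is the free-boundary Navier--Stokes problem without surface tension.

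Our subject is the self-intersection of a free surface that stays locally smooth. Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG13} showed that two-dimensional inviscid water waves can touch themselves at a point (a splash) or along an arc (a splat). Coutand and Shkoller \cite{CS14} obtained both singularities for the three-dimensional Euler equations, and Luo and Yang \cite{LY} recently constructed self-intersections for ideal MHD with surface tension. In these works one chooses the singular configuration and solves backward in time.

With viscosity the backward problem is ill-posed. Splash singularities for the Navier--Stokes equations were nevertheless constructed in \cite{CCFGG19} for $d=2$ and in \cite{CS19} for $d=2,3$. For \eqref{MHD}--\eqref{BC}, they were obtained by Hao and Yang \cite{HY} for $d=2$ and by Hong, Luo and Zhao \cite{HLZ} for $d=3$; the latter paper is our starting point. Viscoelastic fluids are treated in \cite{DMS,ZHF}, and Giga and Gu \cite{GG} treat the Navier--Stokes equations with surface tension. All of these constructions place two parts of the surface very close together, push them toward each other, and use a short-time theory of the kind developed in \cite{Sol,Beale,GT}.

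This leaves two questions. The first is which singular configurations occur. The results of \cite{CCFGG19,CS19} give a splash arbitrarily \emph{close} to a prescribed one. They do not determine the set of first contact, and they do not produce a splat, since an arbitrarily small perturbation destroys a splat. The second is whether a splash can form when the initial surface is far from touching itself. We answer both questions, using the following terminology.

\begin{definition}\label{def}
An \emph{immersed domain} is a pair $(M,X)$, where $M$ is a compact connected smooth $d$-manifold with boundary $\Gamma$, and $X:M\to\R^d$ is a smooth immersion. It is a \emph{splash domain} if $X$ is injective on $M\setminus\Gamma$ but not on $M$. Two points $x\ne\tilde x$ with $X(x)=X(\tilde x)$ form a \emph{contact pair}, and the images of such pairs form the \emph{contact set}.

A solution of \eqref{MHD}--\eqref{BC} \emph{splashes at time $T$} if it has a flow map $\eta\in C^\infty(M\times[0,T])$, $\eta_t=u\circ\eta$, such that $\eta(t)$ is a diffeomorphism of $M$ onto $\overline{\Omega(t)}$ for $0\le t<T$, the fields $H\circ\eta$ and $P\circ\eta$ extend smoothly to $M\times[0,T]$, and $(M,\eta(T))$ is a splash domain. The splash is a \emph{splat} if the contact set has positive surface measure.
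\end{definition}

We use $X$ as a local coordinate system on $M$. This gives a meaning to $\nabla$, to the outer unit normal $N$ of $\Gamma$, and to the spaces $H^k(M)$.

\begin{theorem}[Prescribed splash]\label{thm1}
Let $(M,X)$ be any splash domain, and let $H_*$ be any smooth vector field on $M$ with $\dv H_*=0$ in $M$ and $H_*\cdot N=0$ on $\Gamma$. Let $u_*$ be a smooth divergence-free vector field on $M$ such that
\begin{enumerate}
\item $(\Def u_*)N$ is parallel to $N$ on $\Gamma$,
\item $u_*(x)\cdot N(x)+u_*(\tilde x)\cdot N(\tilde x)>0$ for every contact pair $(x,\tilde x)$.
\end{enumerate}
Such fields $u_*$ always exist. For every $\delta>0$ there is a smooth solution of \eqref{MHD}--\eqref{BC} which splashes at some time $T>0$ and satisfies
\[
\eta(T)=X,\qquad (H\circ\eta)(T)=H_*,\qquad \|(u\circ\eta)(T)-u_*\|_{H^2(M)}\le\delta .
\]
\end{theorem}

\begin{corollary}[Splat and other contact sets]\label{cor}
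For every nonempty compact set $K\subset\R^{d-1}$, some smooth solution of \eqref{MHD}--\eqref{BC} splashes with contact set exactly $K\times\{0\}$. In particular, splat singularities occur, with or without a magnetic field.
\end{corollary}

For the second result, write $x=(x',x_d)$. Fix a smooth convex function $\beta$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. The sets
\begin{equation}\label{drop}
\Omega^\eps=\{x\in\R^d:\ x_d^2+\beta(|x'|-\eps^{-1})<1\}
\end{equation}
are smooth bounded convex domains of thickness $2$.

\begin{theorem}[Splash of a convex drop]\label{thm2}
Let $B=(B',B^d)$ be any smooth divergence-free vector field on $\R^{d-1}\times[-1,1]$ which is supported in $\{|x'|<1\}$ and satisfies $B^d=0$ for $x_d=\pm1$. For every sufficiently small $\eps>0$ there is a smooth solution of \eqref{MHD}--\eqref{BC} with
\[
\Omega(0)=\Omega^\eps,\qquad H(x,0)=H_0^\eps(x):=\big(B'(\eps x',x_d),\,\eps B^d(\eps x',x_d)\big),
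\]
which splashes at a time $T^*\in(0,1)$. Any two particles that meet at time $T^*$ are initially at distance at least $c\operatorname{diam}\Omega^\eps$, where $c>0$ is independent of $\eps$.
\end{theorem}

Smooth solutions are determined by their initial data (Remark \ref{unique}), so each theorem contains \cite[Theorem 1.1]{HLZ}. No smallness is required of $H_*$, $u_*$ or $B$. The time $T$ in Theorem \ref{thm1} is short, and the contact set in Theorem \ref{thm2} is not prescribed. Theorem \ref{thm2} is an analogue, for viscous drops, of the conjecture in \cite{CCFGG14} that an inviscid water wave can start as a graph and end in a splash. It does not address that conjecture itself.

The proofs rest on the following observation. In Lagrangian coordinates the velocity solves a parabolic equation, but the flow map solves an ordinary differential equation, and the magnetic field is a function of the flow map. We can therefore integrate the velocity forward in time and the flow map backward in time within one fixed point problem. This gives Proposition \ref{key}, which turns an approximate solution into an exact smooth solution without changing its flow map at one chosen time. For Theorem \ref{thm1} that time is the time of contact, and the approximate solution is a Taylor polynomial. For Theorem \ref{thm2} it is the initial time, and the approximate solution is a sheet whose middle surface moves ballistically and folds onto itself. The constants in Proposition \ref{key} do not depend on the volume of the domain, which lets us follow the sheet through a deformation comparable to its diameter.

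Several tools are borrowed. A self-touching domain is described by overlapping charts in \cite{CS14} and as a flat manifold in \cite{GG}. The elimination of the magnetic field by Cauchy's formula is used in \cite{GW}, and our energy space is essentially that of \cite{CS19,HLZ}. Formal expansions for thin viscous sheets are classical; see \cite{How}. For smoothness we use the parameter trick of Angenent \cite{Ang} and an argument in the spirit of Ebin and Marsden \cite{EM}.

Section \ref{sec2} contains the notation, the Lagrangian formulation and the elliptic estimates. The approximate solutions are constructed in Section \ref{sec3}. Section \ref{sec4} is devoted to Proposition \ref{key}, and the main results are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Some notations}
We write $(\nabla v)_{ij}=\p_jv^i$, $F:G=F_{ij}G_{ij}$ and $(\dv G)^i=\p_jG_{ij}$, with summation over repeated indices. The cofactor matrix $\cof F=(\det F)F^{-T}$ is a polynomial in $F$, and $\dv\cof\nabla\eta=0$ (Piola's identity). Integrals without a domain are over $M$, and $\|\cdot\|_k$ is the norm of $H^k(M)$.

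\subsection{Local charts}
A family of immersed domains is \emph{uniformly regular} if the Poincar\'e constants of $H^1_0(M)$ are bounded, and each member has charts $\theta_l$, defined on the unit ball or half-ball, with the following properties. The images of the balls or half-balls of radius $1/2$ cover $M$. The number of charts containing any given point is uniformly bounded. The matrices $\nabla(X\circ\theta_l)$ and their inverses are uniformly bounded in every $C^k$.

A single immersed domain is uniformly regular. So is the family $(\overline{\Omega^\eps},\mathrm{id})$, $0<\eps\le1$, because the cross-section of the rim is fixed and $|x_d|\le1$.

\subsection{Lagrangian coordinates}
Let $b$ be a smooth time-independent vector field on $M$. Given $\eta$, $v$ and $q$, set
\begin{gather*}
a=\cof\nabla\eta,\qquad \Def_av=\nabla v\,a^T+a\nabla v^T,\\
S_\eta(v,q)=\nu(\Def_av)a-qa,\qquad \Sigma=S_\eta(v,q)+(\nabla\eta\,b)\otimes b .
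\end{gather*}
We shall solve
\begin{equation}\label{Lag}
\eta_t=v,\quad v_t=\dv\Sigma,\quad a:\nabla v=0\quad\text{in }M,\qquad \Sigma N=0\quad\text{on }\Gamma .
\end{equation}
Since $\p_t\det\nabla\eta=a:\nabla v$, a solution with $\eta=X$ at one time has $\det\nabla\eta\equiv1$.

Suppose also that $\dv b=0$ and $b\cdot N=0$. On any time interval on which $\eta(t)$ is injective, the formulas
\begin{equation}\label{Eul}
\Omega(t)=\eta(M\setminus\Gamma,t),\quad u\circ\eta=v,\quad P\circ\eta=q,\quad H\circ\eta=\sqrt{4\pi}\,\nabla\eta\,b
\end{equation}
then define a solution of \eqref{MHD}--\eqref{BC}. Indeed, $\Sigma$ is the Piola transform of $\nu\Def u-PI+\frac1{4\pi}H\otimes H$. The identity $\p_t(\nabla\eta\,b)=\nabla v\,b$ is the induction equation. Finally, $a^T(H\circ\eta)=\sqrt{4\pi}\,b$ gives $\dv H=0$ and $H\cdot\mathbf n=0$.

\subsection{Sobolev spaces and the Stokes problem}
Let $V=H^1(M;\R^d)$ and $W=H^2(M)\cap H^1_0(M)$. We embed $L^2$ in the duals $V^*$ and $W^*$ by the $L^2$ pairing. For $k\ge2$, let $\cF^k\subset V^*$ consist of the functionals
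\[
\psi\mapsto\int f\cdot\psi+G:\nabla\psi,\qquad f\in H^{k-1},\quad G\in H^k,
\]
with the quotient norm. Such a functional amounts to a body force in $H^{k-1}(M)$ and a traction in $H^{k-1/2}(\Gamma)$. Define
\begin{align*}
\cN(\eta,v,q)&=\Big(\psi\mapsto\int v_t\cdot\psi+\Sigma:\nabla\psi,\ \ a:\nabla v\Big),\\
\Lambda_\eta(v,q)&=\Big(\psi\mapsto\int v\cdot\psi+S_\eta(v,q):\nabla\psi,\ \ a:\nabla v\Big).
\end{align*}
Then \eqref{Lag} reads $\eta_t=v$, $\cN(\eta,v,q)=0$. Note that
\[
S_\eta(v,q):\nabla\psi=\tfrac\nu2\Def_av:\Def_a\psi-q\,a:\nabla\psi .
\]

\begin{lemma}\label{elliptic}
Let $M$ range over a uniformly regular family, and let $\eta$ range over smooth maps with $\nabla\eta$ bounded in every $C^k$ and $\det\nabla\eta\ge c>0$. The following hold with uniform constants.
\begin{enumerate}
\item $H^2\subset C^{1/2}$, $H^1\subset L^6$, and $\|w\|_1\le C(\|\Def_aw\|_0+\|w\|_0)$.
\item $\Delta_a\phi:=a:\nabla(a\nabla\phi)=\dv(a^Ta\nabla\phi)$ is an isomorphism from $W$ to $L^2$.
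\item $\Lambda_\eta$ is an isomorphism from $H^1\times L^2$ to $V^*\times L^2$, and from $H^{k+1}\times H^k$ to $\cF^k\times H^k$ for each $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $M$, with bounded overlap, by patches of a fixed small size on which $\eta$ is a diffeomorphism. Summing the squares of the Sobolev and Korn inequalities over the patches gives (1). Poincar\'e's inequality, the Lax--Milgram lemma and local $H^2$ estimates give (2). By (1) the bilinear form $\int v\cdot\psi+\frac\nu2\Def_av:\Def_a\psi$ is coercive on $V$. By (2) the map $\psi\mapsto a:\nabla\psi$ has the bounded right inverse $a\nabla\Delta_a^{-1}$. These two facts give the first isomorphism in (3).

In the coordinates $\eta$ on a patch, $\Lambda_\eta$ is, up to a term of order zero, the Stokes operator with the smooth viscosity $\nu\det\nabla\eta$ and the traction boundary condition. We use the classical regularity theorem for this elliptic problem (see \cite{ADN} and \cite[Chapter IV]{BF}): an $H^1\times L^2$ solution with force in $H^{k-1}$, divergence in $H^k$ and traction in $H^{k-1/2}$ lies in $H^{k+1}\times H^k$ on a smaller patch, where its norm is bounded by these data and its $H^1\times L^2$ norm. Summing over the patches gives the second isomorphism.
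\end{proof}

We also need a version for Sobolev coefficients, on a fixed $M$. For $U=(v,q)$ put $\|U\|_{(k)}=\|v\|_{k+1}+\|q\|_k$ and $|U|_\infty=\|v\|_{W^{1,\infty}}+\|q\|_{L^\infty}$.

\begin{lemma}\label{tame}
Let $k\ge2$, $\eta\in H^{k+1}$ and $\det\nabla\eta>0$. Then $\Lambda_\eta:H^{k+1}\times H^k\to\cF^k\times H^k$ is an isomorphism, and
\begin{equation}\label{tame-est}
\|U\|_{(k)}\le C\big(\|\Lambda_\eta U\|_{\cF^k\times H^k}+(1+\|\eta\|_{k+1})|U|_\infty\big),
\end{equation}
where $C$ depends on $\eta$ only through bounds for $\|\eta\|_3$ and $1/\min\det\nabla\eta$.
\end{lemma}

\begin{proof}
Take a partition of unity $\{\zeta_l\}$ subordinate to balls of radius $r$ with centers $x_l$. The matrices $F_l=\nabla\eta(x_l)$ lie in a compact set of invertible matrices, so Lemma \ref{elliptic}(3) applies to the maps $F_lX$ with a constant independent of $r$. The coefficients of $\Lambda_\eta-\Lambda_{F_lX}$ are polynomials in $\nabla\eta$, and they are $O(r^{1/2})$ on the ball of radius $2r$ about $x_l$. Cut them off to this ball and use Moser's inequality
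\[
\|fg\|_k\le C(\|f\|_{L^\infty}\|g\|_k+\|f\|_k\|g\|_{L^\infty}),
\]
both for this difference and for the commutator of $\Lambda_\eta$ with $\zeta_l$. This gives
\[
\|\zeta_lU\|_{(k)}\le Cr^{1/2}\|\zeta_lU\|_{(k)}
+C_r\big(\|\Lambda_\eta U\|_{\cF^k\times H^k}+\|U\|_{(k-1)}+(1+\|\eta\|_{k+1})|U|_\infty\big).
\]
Fix $r$ small, sum over $l$, and interpolate $\|U\|_{(k-1)}$ between $\|U\|_{(k)}$ and $|U|_\infty$. We obtain \eqref{tame-est}.

The embedding $H^{k+1}\times H^k\subset W^{1,\infty}\times L^\infty$ is compact, so $\Lambda_\eta$ is semi-Fredholm. Approximating $\eta$ by smooth maps shows that it is a norm limit of isomorphisms, so its index is zero. If $\Lambda_\eta(v,q)=0$, testing with $v$ gives $v=0$. Then $a\nabla q=0$ in $M$ and $q=0$ on $\Gamma$, so $q=0$.
\end{proof}

\section{Construction of the approximate solutions}\label{sec3}

\begin{definition}
Fix $T\ge0$ and $t_0\in(0,1]$. A \emph{background} consists of an immersed domain $(M,X)$, a smooth field $b$ on $M$, and $\bar\eta,\bar q\in C^\infty(M\times[-t_0,T+t_0])$ with
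\[
\bar\eta(0)=X,\qquad\det\nabla\bar\eta\ge\tfrac12 .
\]
We put $\bar v=\bar\eta_t$ and $\bar a=\cof\nabla\bar\eta$, and call $\bar\cN=(\bar\ell,\bar g)=\cN(\bar\eta,\bar v,\bar q)$ the \emph{residual}. A family of backgrounds is \emph{bounded} if the domains are uniformly regular and $\nabla\bar\eta$, $\bar q$, $b$ are bounded in every space-time $C^k$ norm.
\end{definition}

Neither $\bar v$ nor the volume of $M$ is required to be bounded.

\subsection{The approximate solution near a splash domain}

\begin{lemma}\label{velocity}
In a splash domain, the contact pairs form a compact subset of $\Gamma\times\Gamma$, and $N(x)=-N(\tilde x)$ for each of them. A field $u_*$ as in Theorem \ref{thm1} exists.
\end{lemma}

\begin{proof}
Since $X$ is locally injective, the contact pairs stay away from the diagonal, and so form a compact set. Take disjoint neighborhoods of the two points of a pair. The images of their interior parts are disjoint. At the common point, each image has a tangent cone which is a half-space or all of $\R^d$. Hence these cones are opposite half-spaces, which proves the first assertion.

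Every point at which $X^1$ is maximal has $N=e_1$, so it belongs to no contact pair. The points that do belong to a pair thus form a proper closed subset of $\Gamma$. Choose $g\in C^\infty(\Gamma)$ equal to $1$ on this subset, with $\int_\Gamma g=0$, and solve $\Delta\phi=0$, $\p_N\phi=g$. Let $k$ be a smooth extension to $M$ of the tangential part of $-(\Def\nabla\phi)N$. Let $\varrho$ be smooth, with $\varrho=0$ and $\nabla\varrho=N$ on $\Gamma$. The field
\[
w^i=\tfrac12\p_j\big[\varrho^2(k^i\p_j\varrho-k^j\p_i\varrho)\big]
\]
is divergence-free. On $\Gamma$ it satisfies $w=0$ and $\nabla w=k\otimes N$, hence $(\Def w)N=k$. We may take $u_*=\nabla\phi+w$.
\end{proof}

\begin{lemma}\label{taylor}
Let $M,X,H_*,u_*$ be as in Theorem \ref{thm1}, and let $b=H_*/\sqrt{4\pi}$ and $T=0$. For some $t_0$ there is a background with $\bar v(0)=u_*$ and
\[
\bar\ell(0)=0,\qquad\bar g(0)=\bar g_t(0)=0 .
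\]
\end{lemma}

\begin{proof}
Let $\bar q$ be the time-independent solution of
\[
\Delta\bar q=\p_jb^i\p_ib^j-\p_ju_*^i\p_iu_*^j\quad\text{in }M,\qquad
\bar q=\nu N\cdot(\Def u_*)N\quad\text{on }\Gamma .
\]
Set $u_1=\nu\Delta u_*-\nabla\bar q+b\cdot\nabla b$ and $\bar\eta=X+tu_*+\frac12t^2u_1$. At $t=0$ the stress is $\Sigma=\nu\Def u_*-\bar qI+b\otimes b$. It satisfies $\dv\Sigma=u_1$ and $\Sigma N=0$, so $\bar\ell(0)=0$. Since $\dv u_*=0$ and $\dv u_1=\p_ju_*^i\p_iu_*^j$, we have $\det\nabla\bar\eta=1+O(t^3)$. Finally, $\bar g=\p_t\det\nabla\bar\eta$.
\end{proof}

\subsection{The middle surface of the drop}
Let $z\in\R^{d-1}$ and $z^\pm=\pm e_1/4$. Choose $\kappa\in C_c^\infty(\{|z|<1\})$ with $\kappa=-|z|^2$ for $|z|\le1/2$. Choose $\rho\in C_c^\infty(\{|z|<1/2,\ z_1\ne0\})$ with $\rho=\pm1/4$ near $z^\pm$. Define
\begin{equation}\label{gamma}
\gamma(z,t)=(z,0)+t\big(\kappa(z)e_d-\rho(z)e_1\big).
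\end{equation}

The vector $\p_1\gamma=(1-t\p_1\rho)e_1+t\p_1\kappa\,e_d$ never vanishes, because $\p_1\kappa\ne0$ on the support of $\rho$. If $d=3$, then $\p_2\gamma\cdot e_2=1$ and $\p_1\gamma\cdot e_2=0$. Hence $\gamma(\cdot,t)$ is an immersion for every $t\in\R$. At $t=1$ it has a transversal double point:
\begin{equation}\label{double}
\gamma(z^+,1)=\gamma(z^-,1),\qquad \p_1\gamma(z^\pm,1)=e_1\mp\tfrac12e_d,\qquad
\p_2\gamma(z^\pm,1)=e_2\ \text{ if }d=3 .
\end{equation}

Let $E=\nabla_z\gamma$, which is a $d\times(d-1)$ matrix with $E_{tt}=0$, and let $E^\dagger=(E^TE)^{-1}E^T$. Define the normal vector $n(z,t)\neq0$ by $n\cdot e=\det(E,e)$ for all $e\in\R^d$, and put $m=n/|n|^2$.

\subsection{The motion across the drop}
Let $y\in[-1,1]$ be the transverse variable. For any smooth $\theta(z,y,t)\in\R^{d-1}$, the matrix $F=(E,\,m+E\theta_y)$ has determinant $1$, and $a=\cof F$ satisfies $ae_d=n$. Moreover,
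\begin{equation}\label{traction}
(F_ta^T+aF_t^T)ae_d=|n|^2E\theta_{yt}-(\p_t\log|n|^2)\,n .
\end{equation}
To see this, note that $a^Tn=F^{-1}n=|n|^2(-\theta_y,1)$, so that $F_ta^Tn=|n|^2(m_t+E\theta_{yt})$. Differentiating $F^Tn=e_d$ gives $aF_t^Tn=-n_t$. Adding these yields \eqref{traction}. Its right-hand side is affine in $\theta$, and so the transverse motion is governed by a linear problem.

\begin{lemma}\label{cell}
Let $f$ and $r$ be smooth $\R^d$-valued functions of $(z,y,t)\in\R^{d-1}\times[-1,1]\times\R$ which vanish for $z$ outside a compact set $K_0$. There are smooth functions $c(z,t)\in\R^d$, $\theta(z,y,t)\in\R^{d-1}$ and $\varpi(z,y,t)\in\R$, vanishing for $z\notin K_0$, with $c=0$ and $\theta=0$ at $t=0$, such that $\sigma:=\nu|n|^2E\theta_{yt}-\varpi n+r$ satisfies
\begin{equation}\label{cell-eq}
\p_t^2(c+E\theta)=\sigma_y+f,\qquad \sigma|_{y=\pm1}=0\qquad\text{for }t\ge-1 .
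\end{equation}
\end{lemma}

\begin{proof}
After a cut-off in time we may assume $f=r=0$ for $t\le-2$. Let $\langle\cdot\rangle$ denote the mean in $y$. Solve $c_{tt}=\langle f\rangle$ with $c=c_t=0$ at $t=0$. Let $\mu$ be the solution, vanishing for $t\le-2$, of
\[
\mu_t+2E^\dagger E_t\mu=\nu|n|^2\mu_{yy}+E^\dagger(r_y+f-\langle f\rangle),\qquad
(\nu|n|^2\mu_y+E^\dagger r)|_{y=\pm1}=0 .
\]
This is a linear heat system on an interval, with Neumann conditions and parameter $z$. Its data vanish for $t\le-2$, so $\mu$ exists for all $t$ and is smooth in $(z,y,t)$. Averaging gives $\langle\mu\rangle_t+2E^\dagger E_t\langle\mu\rangle=0$, hence $\langle\mu\rangle=0$.

Set $\theta=\int_0^t\mu\,ds$, so that $\p_t^2(E\theta)=E\mu_t+2E_t\mu$. The tangential components of \eqref{cell-eq}, obtained by applying $E^\dagger$, now hold. Define $\varpi$ by the requirement
\[
n\cdot\sigma=\int_{-1}^yn\cdot\big(2E_t\mu+\langle f\rangle-f\big)\,dy' .
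\]
The integrand has mean zero, so the normal components hold as well.
\end{proof}

\begin{lemma}\label{sheet}
Let $(M,X)=(\overline{\Omega^\eps},\mathrm{id})$, $b=H_0^\eps/\sqrt{4\pi}$ and $T=t_0=1$. For small $\eps$ there is a bounded family of backgrounds of the form
\begin{equation}\label{ansatz}
\bar\eta=\eps^{-1}\gamma+\zeta_0+\eps\zeta_1,\qquad\bar q=q_0+\eps q_1,\qquad (z,y)=(\eps x',x_d),
\end{equation}
where $\zeta_j,q_j$ are smooth functions of $(z,y,t)$ independent of $\eps$, and $n\cdot\p_y\zeta_0=1$. The residuals satisfy
\begin{equation}\label{sheet-res}
\sum_{j=0}^2\|\p_t^j\bar\cN(t)\|_{\cF^2\times H^2}\le C\eps,\qquad -1\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_0\subset\{|z|<1\}$ be a compact set outside which $\kappa$, $\rho$ and $B(\cdot,y)$ vanish for all $y$. With \eqref{ansatz}, the gradient and the stress are polynomials in $\eps$ whose coefficients are functions of $(z,y,t)$:
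\begin{gather*}
\nabla\bar\eta=F_0+\eps F_1+O(\eps^2),\qquad \Sigma=\Sigma_0+\eps\Sigma_1+O(\eps^2),\\
F_0=(E,\p_y\zeta_0),\qquad F_1=(\nabla_z\zeta_0,\p_y\zeta_1).
\end{gather*}
Since $\gamma_{tt}=0$, the equations at orders $1$ and $\eps$ are
\begin{gather}
\det F_0=1,\qquad \p_t^2\zeta_0=\p_y\Sigma_0e_d,\qquad\Sigma_0e_d|_{y=\pm1}=0,\label{order0}\\
\cof F_0:F_1=0,\qquad \p_t^2\zeta_1=\p_y\Sigma_1e_d+\sum_{\alpha<d}\p_{z_\alpha}\Sigma_0e_\alpha,\qquad\Sigma_1e_d|_{y=\pm1}=0.\label{order1}
\end{gather}

Take $\zeta_0=ym+c_0+E\theta_0$, with $c_0$ independent of $y$. As $b^d=O(\eps)$, the magnetic stress does not contribute to $\Sigma_0e_d$. By \eqref{traction}, we obtain \eqref{order0} by choosing $(c_0,\theta_0,q_0)$ from Lemma \ref{cell} with $f=-ym_{tt}$ and $r=-\nu(\p_t\log|n|^2)n$.

Next take
\[
\zeta_1=\lambda m+c_1+E\theta_1,\qquad\lambda=-\int_0^y\cof F_0:(\nabla_z\zeta_0,0)\,dy',
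\]
with $c_1$ independent of $y$. This gives the first equation in \eqref{order1}. The vector $\Sigma_1e_d$ does not depend on $c_1$ and is affine in $(\theta_1,q_1)$. Its magnetic part involves only $F_0$ and $B$. The contribution of $\theta_1$ to $F_1$ is $(0,E\p_y\theta_1)$, which is the variation of $F_0$ under $\theta_0\mapsto\theta_0+\eps\theta_1$. Hence, by \eqref{traction},
\[
\Sigma_1e_d=\nu|n|^2E\p_y\p_t\theta_1-q_1n+r_1,
\]
where $r_1$ is already known. Choose $(c_1,\theta_1,q_1)$ from Lemma \ref{cell} with $r=r_1$ and $f=\sum_{\alpha<d}\p_{z_\alpha}\Sigma_0e_\alpha-\p_t^2(\lambda m)$. These data vanish for $z\notin K_0$, where $\zeta_0=ye_d$, $\lambda=0$ and $\Sigma_0=0$. Thus \eqref{order1} holds.

At $t=0$ we have $\zeta_0=ye_d$ and $\zeta_1=0$, so $\bar\eta(x,0)=x$. For $\eps x'\notin K_0$ we have $\bar\eta=x$, $\bar q=0$ and $b=0$, so the residual vanishes there. In the remaining region the boundary is $\{x_d=\pm1\}$. By \eqref{order0}--\eqref{order1}, the functions $\det\nabla\bar\eta-1$, $\bar v_t-\dv\Sigma$ and $\Sigma N|_\Gamma$ are $O(\eps^2)$, together with all their derivatives in $(x,t)$. They are supported in sets of volume or area $O(\eps^{1-d})$. Their Sobolev norms are therefore $O(\eps^{2-(d-1)/2})$, which proves \eqref{sheet-res}. The family is bounded by \eqref{ansatz}.
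\end{proof}

\section{\emph{A priori} estimates and exact solutions}\label{sec4}

\subsection{Function spaces and the key proposition}
Fix a bounded family of backgrounds, and let $0<\tau\le t_0/2$. Constants denoted by $C$ depend on the family, $\nu$ and $T$. Except in Section \ref{smooth}, they depend neither on $\tau$ nor on the member of the family.

The following spaces consist of functions on $(-\infty,T)$ which \emph{vanish for $t<-\tau$}. Time derivatives are taken in the sense of distributions on $(-\infty,T)$. For $U=(w,p)$, $\mathfrak f=(\ell,g)$ and $\xi$, the norms are
\begin{align*}
\|U\|_{\EE^0}&=\|w\|_{L^2H^1}+\|w_t\|_{L^2V^*}+\|p\|_{L^2L^2},\\
\|\mathfrak f\|_{\DD^0}&=\|\ell\|_{L^2V^*}+\|g\|_{L^2L^2}+\|g_t\|_{L^2W^*},\\
\|U\|_{\EE}&=\|U\|_{\EE^0}+\|U_t\|_{\EE^0}+\|U\|_{L^2(H^3\times H^2)},\\
\|\mathfrak f\|_{\DD}&=\|\mathfrak f\|_{\DD^0}+\|\mathfrak f_t\|_{\DD^0}+\|\mathfrak f\|_{L^2(\cF^2\times H^2)},\\
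\|\xi\|_{\XX}&=\|\xi\|_{L^\infty H^3}+\|\xi_t\|_{L^\infty H^2}+\|\xi_{tt}\|_{L^2H^1}.
\end{align*}
For $0\le t\le T$, we write $\EE(t)$, $\DD(t)$, etc., for the norms over $(-\infty,t)$. The trace theorem on a half-line \cite{LM}, applied in the charts, gives
\begin{equation}\label{trace}
\sup_{s\le t}\big(\|w(s)\|_2+\|w_t(s)\|_0\big)\le C\|U\|_{\EE(t)} .
\end{equation}
Fix a smooth function $\chi_0$ equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/2,\infty)$, and let $\chi(t)=\chi_0(t/\tau)$.

\begin{proposition}\label{key}
There are constants $\tau_0,\delta_0,C>0$ with the following property. If $\tau\le\tau_0$ and a member of the family satisfies $\|\chi\bar\cN\|_\DD\le\delta_0$, then \eqref{Lag} has a solution in $C^\infty(M\times[-\tau/2,T])$ with
\begin{equation}\label{key-est}
\eta(0)=X,\qquad\sup_{-\tau/2\le t\le T}\big(\|\eta-\bar\eta\|_3+\|v-\bar v\|_2\big)\le C\|\chi\bar\cN\|_\DD .
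\end{equation}
\end{proposition}

The proposition follows from Lemmas \ref{linear}--\ref{space}. Since $\cN$ is a polynomial, we can write
\begin{equation}\label{expand}
\cN(\bar\eta+\xi,\bar v+w,\bar q+p)=\bar\cN+\cL U+\cK\xi+\cQ(\xi,U),
\end{equation}
where $\cQ$ collects the terms of degree at least two in $(\xi,U)$, and
\begin{align*}
\cL U&=\Big(\psi\mapsto\langle w_t,\psi\rangle+\int S_{\bar\eta}(w,p):\nabla\psi,\ \ \bar a:\nabla w\Big),\\
\cK\xi&=\Big(\psi\mapsto\int(k_1\nabla\xi):\nabla\psi,\ \ k_2:\nabla\xi\Big).
\end{align*}
The tensors $k_1,k_2$ and the coefficients of $\cQ$ are polynomials in $\nabla\bar\eta,\nabla\bar v,\bar q,b$. They are thus uniformly bounded in every $C^k$. We shall use the inequality
\begin{equation}\label{dual}
\|c:\nabla w\|_{W^*}\le C\min\{\|c\|_2,\|c\|_{C^2}\}\,\|w\|_{V^*},
\end{equation}
which follows from $\int\phi\,c:\nabla w=-\int w\cdot\dv(\phi c)$ for $\phi\in W$.

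\subsection{The linear problem}

\begin{lemma}\label{linear}
The operator $\cL$ is an isomorphism from $\EE^0$ to $\DD^0$ and from $\EE$ to $\DD$. For $0\le t\le T$,
\begin{equation}\label{lin-est}
\|U\|_{\EE^0(t)}\le C\|\cL U\|_{\DD^0(t)},\qquad\|U\|_{\EE(t)}\le C\|\cL U\|_{\DD(t)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dual}, $\cL$ is bounded in both settings. We argue on $(-\infty,T)$; the same proof applies on $(-\infty,t)$. Write $\cL U=(\ell,g)$.

\emph{Step 1: the divergence.} Let $\cR(t)=\bar a\nabla\Delta_{\bar a}^{-1}$. Then $\bar a:\nabla\cR g=g$, and by Piola's identity and the symmetry of $\Delta_{\bar a}$,
\begin{equation}\label{R}
\int\cR g\cdot\psi=-\int g\,\Delta_{\bar a}^{-1}(\bar a:\nabla\psi),\qquad\psi\in V .
\end{equation}
By Lemma \ref{elliptic}(2), $\cR$ and $\cR_t$ are bounded from $L^2$ to $V$ and from $W^*$ to $V^*$. Hence $\|(\cR g,0)\|_{\EE^0}\le C\|(0,g)\|_{\DD^0}$. Subtracting $(\cR g,0)$, we may assume $g=0$ in Steps 2 and 3.

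\emph{Step 2: the estimate in $\EE^0$.} Testing with $w$ gives
\[
\tfrac12\tfrac{d}{dt}\|w\|_0^2+\tfrac\nu2\|\Def_{\bar a}w\|_0^2=\langle\ell,w\rangle .
\]
The inequalities of Korn and Gronwall yield $\|w\|_{L^2H^1}\le C\|\ell\|_{L^2V^*}$. For fixed $\phi\in W$ we have $\int w\cdot\bar a\nabla\phi=0$. So, for almost every $t$ and all $\phi\in W$,
\[
\langle w_t,\bar a\nabla\phi\rangle=-\int w\cdot\bar a_t\nabla\phi .
\]
Testing the equation with $\cR p$ therefore gives $\|p\|_0\le C(\|w\|_1+\|\ell\|_{V^*})$. The equation then bounds $w_t$ in $L^2V^*$.

\emph{Step 3: existence.} The estimate just proved is uniform for the maps $\bar\eta(\cdot,\vartheta t)$, $0\le\vartheta\le1$. By the method of continuity it suffices to treat $\vartheta=0$, where $\bar a=I$. Let $V_0=\{\psi\in V:\dv\psi=0\}$. Lions' theorem for coercive parabolic problems \cite{LM} gives $w\in L^2V_0$, vanishing for $t<-\tau$, with $w_t\in L^2V_0^*$, which satisfies the equation for test functions in $V_0$. The map $\Pi\psi=\psi-\cR\dv\psi$ is bounded from $V$ to $V_0$, and $\int w\cdot\psi=\int w\cdot\Pi\psi$ by \eqref{R}. Thus $w_t\in L^2V^*$. The functional
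\[
\psi\mapsto\langle w_t-\ell,\psi\rangle+\tfrac\nu2\int\Def w:\Def\psi
\]
vanishes on $V_0$, so it takes the same value at $\psi$ and at $\cR\dv\psi$. It is therefore of the form $\int p\dv\psi$ with $p\in L^2L^2$.

\emph{Step 4: regularity.} Let $\mathfrak f=(\ell,g)\in\DD$ and $U=\cL^{-1}\mathfrak f\in\EE^0$. A superscript $s$ denotes the delay $f^s(t)=f(t-s)$, and $\cL^s$ is the operator with delayed coefficients. For $s>0$,
\[
\cL(U-U^s)=\mathfrak f-\mathfrak f^s-(\cL-\cL^s)U^s .
\]
The right-hand side has $\DD^0$ norm at most $Cs\|\mathfrak f\|_\DD$. Hence $\|U_t\|_{\EE^0}\le C\|\mathfrak f\|_\DD$. Finally,
\[
\Lambda_{\bar\eta(t)}U=(\ell+w-w_t,\,g)\in L^2(\cF^2\times H^2),
\]
and Lemma \ref{elliptic}(3) gives the bound in $L^2(H^3\times H^2)$.
\end{proof}

We recover the displacement from the velocity by
\[
J_\sigma U(t)=\chi(t)\int_\sigma^tw(s)\,ds,\qquad\sigma\in\{0,-\tau\}.
\]
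The choice $\sigma=0$ fixes the flow map at $t=0$; for $t<0$ it integrates backward in time. The choice $\sigma=-\tau$ is needed only in Lemma \ref{time}.

\begin{lemma}\label{mixed}
We have $\|J_\sigma U\|_\XX\le C\|U\|_\EE$. There is $\tau_0>0$ such that, for $\tau\le\tau_0$, the operator $\cL+\cK J_\sigma:\EE\to\DD$ has an inverse of norm at most $C$.
\end{lemma}

\begin{proof}
Let $\xi=J_\sigma U$. Then
\[
\xi_t=\chi w+\chi'\int_\sigma^tw,\qquad\xi_{tt}=\chi w_t+2\chi'w+\chi''\int_\sigma^tw .
\]
The functions $\chi'=O(\tau^{-1})$ and $\chi''=O(\tau^{-2})$ are supported in $[-\tau,0]$. On that interval $w=\int_{-\tau}^tw_t$, and each time integration gains a factor $\tau$, in $L^2$ or in $L^\infty$. Together with \eqref{trace}, this gives $\|\xi_{tt}\|_{L^2H^1}\le C\|U\|_\EE$ and
\begin{equation}\label{pointwise}
\|\xi(s)\|_3+\|\xi_t(s)\|_2+\|\xi_{tt}(s)\|_0\le C\|U\|_{\EE(\max\{s,0\})},\qquad-\tau\le s\le T .
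\end{equation}
This proves the first assertion.

By \eqref{dual} and \eqref{pointwise}, for $0\le t\le T$,
\begin{align*}
\|\cK\xi\|_{\DD(t)}^2&\le C\int_{-\tau}^t\big(\|\xi\|_3^2+\|\xi_t\|_1^2+\|\xi_{tt}\|_0^2\big)\,ds\\
&\le C\tau\|U\|_{\EE(0)}^2+C\int_0^t\|U\|_{\EE(s)}^2\,ds .
\end{align*}
Give $\EE$ the equivalent norm $\sup_{0\le t\le T}e^{-\omega t}\|U\|_{\EE(t)}$. By \eqref{lin-est}, the operator $\cL^{-1}\cK J_\sigma$ has norm at most $C(\tau+\omega^{-1})^{1/2}$. Choose $\omega$ and $\tau_0$ so that this is at most $1/2$, and sum the Neumann series.
\end{proof}

\subsection{The nonlinear problem}

\begin{lemma}\label{nonlinear}
The map $\cQ:\XX\times\EE\to\DD$ is a finite sum of multilinear maps of degree at least two, each of norm at most $C$. If $\tau\le\tau_0$ and $\|\chi\bar\cN\|_\DD\le\delta_0$, with $\delta_0$ small, then there is $U\in\EE$ with $\|U\|_\EE\le C\|\chi\bar\cN\|_\DD$ and
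\begin{equation}\label{forced}
\cN(\bar\eta+J_0U,\bar v+w,\bar q+p)=(1-\chi)\bar\cN\qquad\text{on }(-t_0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb Y=L^2H^2\cap H^1L^2$, and let $\mathbb A\subset\mathbb Y$ be the space with norm
\[
\|c\|_{L^\infty H^2}+\|c_t\|_{L^\infty H^1}+\|c_{tt}\|_{L^2L^2}.
\]
Then $\nabla\xi\in\mathbb A$ and $\nabla w,p\in\mathbb Y$. Since $d\le3$, we have $H^2\cdot H^j\subset H^j$ for $j=0,1,2$, and $H^1\cdot H^1\subset L^2$. Hence $\mathbb A\cdot\mathbb A\subset\mathbb A$ and $\mathbb A\cdot\mathbb Y\subset\mathbb Y$.

Each stress term in $\cQ$ is a product of a smooth coefficient, entries of $\nabla\xi$, and at most one entry of $(\nabla w,p)$. It therefore lies in $\mathbb Y$, and a stress in $\mathbb Y$ defines a functional in $L^2\cF^2\cap H^1V^*$, as required.

Each divergence term in $\cQ$ either lies in $\mathbb A$, which suffices, or has the form $g=c:\nabla w$ with $c\in\mathbb A$. In the second case $g\in\mathbb Y$, and it remains to bound $g_{tt}$ in $L^2W^*$. Since $W\subset L^\infty$, we have $L^1\subset W^*$. With \eqref{dual} this gives
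\[
\|g_{tt}\|_{W^*}\le C\big(\|c_{tt}\|_0\|w\|_1+\|c_t\|_0\|w_t\|_1+\|c\|_2\|w_{tt}\|_{V^*}\big),
\]
whose $L^2$ norm in time is at most $C\|c\|_{\mathbb A}\|U\|_\EE$. This proves the first assertion.

By \eqref{expand}, equation \eqref{forced} is equivalent to
\[
U=-(\cL+\cK J_0)^{-1}\big(\chi\bar\cN+\cQ(J_0U,U)\big).
\]
If $\delta_0$ is small, Lemma \ref{mixed} shows that the right-hand side is a contraction of a ball of radius $C\|\chi\bar\cN\|_\DD$ in $\EE$.
\end{proof}

Put $(\eta,v,q)=(\bar\eta+J_0U,\bar v+w,\bar q+p)$. On the interval $\mathcal I=[-\tau/2,T]$ we have $\chi=1$. There $\eta_t=v$, so \eqref{Lag} and \eqref{key-est} hold, and $\det\nabla\eta=1$. It remains to show that this solution is smooth.

\subsection{Smoothness}\label{smooth}

\begin{lemma}\label{time}
If $\delta_0$ is small enough, independently of $\tau$ and of the background, then $\p_t^jU\in\EE$ for all $j$.
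\end{lemma}

\begin{proof}
Let $\xi_0=-\int_{-\tau}^0w\,ds\in H^3$, so that $J_0U=\chi\xi_0+J_{-\tau}U$. Keep $\xi_0$ fixed. For $|s|<\tau/8$ and $U'=(w',p')\in\EE$, define
\[
\mathcal G(s,U')=\cN\Big(\bar\eta^s+\chi^s\Big(\xi_0+\int_{-\tau}^tw'\Big),\ \bar v^s+w',\ \bar q^s+p'\Big)-(1-\chi^s)\bar\cN^s,
\]
where the superscript again denotes delay by $s$. The background and $\chi$ are smooth, and $\chi^s$ vanishes for $t\le-7\tau/8$. By \eqref{expand} and Lemma \ref{nonlinear}, $\mathcal G$ is therefore a smooth map into $\DD$. Its derivative in $U'$ at $(0,U)$ is
\[
U'\mapsto(\cL+\cK J_{-\tau})U'+D\cQ(J_0U,U)[J_{-\tau}U',U'] .
\]
The last term has norm $O(\delta_0)$, with a uniform constant. So the derivative is invertible by Lemma \ref{mixed}.

For small $s\ge0$ we have $U^s\in\EE$, and delaying \eqref{forced} gives $\mathcal G(s,U^s)=0$. Also $U^s\to U$ in $\EE$ as $s\downarrow0$. By the implicit function theorem, $s\mapsto U^s$ is a smooth curve in $\EE$ for small $s\ge0$. Its derivatives at $s=0$ are $(-\p_t)^jU$.
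\end{proof}

\begin{lemma}\label{space}
The functions $\eta,v,q$ belong to $C^\infty(M\times\mathcal I)$.
\end{lemma}

\begin{proof}
We show by induction that $(\eta,q)\in C^\infty(\mathcal I;H^k\times H^{k-1})$ for all $k\ge3$. The case $k=3$ is Lemma \ref{time}. Assume the claim for some $k$. Regard $f=v-v_t\in C^\infty(\mathcal I;H^k)$ as a given function, and define
\[
\langle\ell(t,\tilde\eta),\psi\rangle=\int f(t)\cdot\psi-\big((\nabla\tilde\eta\,b)\otimes b\big):\nabla\psi,\qquad
(\mathsf v,\mathsf q)(t,\tilde\eta)=\Lambda_{\tilde\eta}^{-1}\big(\ell(t,\tilde\eta),0\big).
\]
The operator $\Lambda_{\tilde\eta}$ depends polynomially on $\tilde\eta$. By Lemma \ref{tame}, for $2\le j\le k$, the map $(\mathsf v,\mathsf q)$ is smooth from $\mathcal I\times\{\tilde\eta\in H^{j+1}:\det\nabla\tilde\eta>0\}$ to $H^{j+1}\times H^j$. By \eqref{Lag}, $q=\mathsf q(t,\eta)$, and $\eta$ solves the ordinary differential equation
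\[
\eta_t=\mathsf v(t,\eta),\qquad\eta(0)=X,
\]
in $H^3$. As $X$ is smooth, this equation also has a maximal solution in $H^{k+1}$, on a relatively open subinterval of $\mathcal I$ containing $0$. By uniqueness in $H^3$, that solution is $\eta$.

On $\mathcal I$, the quantities $\|\eta\|_3$ and $|(v,q)|_\infty$ are bounded, and $\det\nabla\eta=1$. Hence \eqref{tame-est} gives
\[
\|\eta_t\|_{k+1}\le C(1+\|\eta\|_{k+1})
\]
on the subinterval. By Gronwall's inequality in both directions of time, $\eta$ has limits in $H^{k+1}$ at the ends of the subinterval, and these limits have Jacobian $1$. The subinterval is therefore all of $\mathcal I$. The smoothness of $(\mathsf v,\mathsf q)$ gives the claim for $k+1$.
\end{proof}

This completes the proof of Proposition \ref{key}.

\begin{remark}\label{unique}
Two smooth solutions of \eqref{Lag} on $[0,T]$ with the same $b$, the same $v(0)$ and $\eta(0)=X$ coincide. Take a smooth extension of the first as the background. Their difference $U$, extended by zero to $t<0$, satisfies $\cL U=\tilde\cK\xi$, where $\xi=\int_0^tw$ and $\tilde\cK$ has the same form as $\cK$, with smooth coefficients. By \eqref{dual} and \eqref{lin-est}, $\|U\|_{\EE^0(t)}^2\le C\int_0^t\|U\|_{\EE^0(s)}^2ds$. Hence $U=0$.
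\end{remark}

\section{Proof of the Main Theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
The existence of $u_*$ was shown in Lemma \ref{velocity}. We place the time of contact at $t=0$ and use the background of Lemma \ref{taylor}. Its residual is smooth, with $\bar\ell=O(t)$ and $\bar g=O(t^2)$. Hence $\p_t^j(\chi\bar\ell)$ for $j\le1$, and $\p_t^j(\chi\bar g)$ for $j\le2$, are bounded on $[-\tau,0]$ in $\cF^2$ and $H^2$ respectively, uniformly in $\tau$. It follows that $\|\chi\bar\cN\|_\DD\le C\tau^{1/2}$.

For small $\tau$, Proposition \ref{key} gives a smooth solution of \eqref{Lag} on $[-\tau/2,0]$ with
\[
\eta(0)=X,\qquad\|v(0)-u_*\|_2\le C\tau^{1/2}.
\]
Fix $\tau$ so small that this is at most $\delta$ and that $v(0)$ satisfies condition (2) of the theorem. This is possible because $H^2\subset C^0$ and the contact pairs form a compact set.

We claim that $\eta(t)$ is injective for all $t<0$ close to $0$. If not, there are $t_j\uparrow0$ and $x_j\ne\tilde x_j$ with $\eta(x_j,t_j)=\eta(\tilde x_j,t_j)$. The maps $\eta(t)$ are locally injective, uniformly in $t$. So a subsequence of $(x_j,\tilde x_j)$ converges to a contact pair $(x,\tilde x)$. By Lemma \ref{velocity} we may choose Euclidean coordinates $(y',y_d)$ in which $X(x)=0$, $N(x)=e_d$ and $N(\tilde x)=-e_d$. Inside a small cylinder about $0$, and for $t\le0$ close to $0$, the images under $\eta(t)$ of two disjoint neighborhoods of $x$ and $\tilde x$ are
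\[
\{y_d\le\phi_-(y',t)\}\qquad\text{and}\qquad\{y_d\ge\phi_+(y',t)\},
\]
with smooth functions $\phi_\pm$. Since $X$ is injective in the interior, $\phi_+(\cdot,0)\ge\phi_-(\cdot,0)$. Both graphs are horizontal at $(y',t)=(0,0)$, so
\[
\p_t(\phi_+-\phi_-)(0,0)=-v(x,0)\cdot N(x)-v(\tilde x,0)\cdot N(\tilde x)<0 .
\]
This derivative is negative in a neighborhood of $(0,0)$. Therefore $\phi_+>\phi_-$ for all $(y',t)$ near $(0,0)$ with $t<0$. This contradicts $\eta(x_j,t_j)=\eta(\tilde x_j,t_j)$ and proves the claim.

Thus $\eta(t)$ is an embedding for $-T_1\le t<0$, for some $T_1>0$. Define $(\Omega(t),u,H,P)$ by \eqref{Eul} and translate time by $T_1$. The solution splashes at time $T_1$. At that time $\eta=X$ and $\nabla\eta=I$, so $H\circ\eta=H_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K\subset\{|x'|<R\}$. Choose a smooth function $\phi:\R^{d-1}\to[0,1]$ which has zero set $K$ and equals $1$ for $|x'|\ge R$. Let $D$ be a smooth bounded connected domain, shaped like a thick letter C, which meets the cylinder $\{|x'|<R+1,\ -1<x_d<2\}$ exactly in the two pieces $x_d<0$ and $x_d>1$. Let $h$ be smooth and nonincreasing on $[1,2]$, with $h(1)=1$ and $h=0$ near $2$. On $M=\overline D$, define
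\[
X(x)=x-(1-\phi(x'))h(x_d)e_d
\]
on the upper piece, and $X(x)=x$ elsewhere. Then $(M,X)$ is a splash domain with contact set $K\times\{0\}$, and Theorem \ref{thm1} applies. If $K$ is a closed ball, the singularity is a splat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Use the bounded family of Lemma \ref{sheet}, and fix $\tau=\tau_0$. By \eqref{sheet-res}, $\|\chi\bar\cN\|_\DD\le C\eps$. For small $\eps$, Proposition \ref{key} gives a smooth solution of \eqref{Lag} on $\overline{\Omega^\eps}\times[0,1]$ with $\eta(x,0)=x$. By \eqref{key-est} and Lemma \ref{elliptic}(1),
\begin{equation}\label{close}
\sup_{0\le t\le1}\|\eta(t)-\bar\eta(t)\|_{C^1}\le C\eps .
\end{equation}
In particular, $\gamma^\eps(z):=\eps\,\eta((z/\eps,0),1)$ converges to $\gamma(z,1)$, uniformly for $|z|\le1$.

By \eqref{double}, the map $(z,\tilde z)\mapsto\gamma(z,1)-\gamma(\tilde z,1)$ vanishes at $(z^+,z^-)$ and has a surjective derivative there. Its restriction to some $d$-dimensional affine subspace through this point is a local diffeomorphism. By Brouwer's theorem, $\gamma^\eps(z)=\gamma^\eps(\tilde z)$ for some $(z,\tilde z)$ near $(z^+,z^-)$ when $\eps$ is small. So $\eta(1)$ identifies two distinct interior points of $\Omega^\eps$.

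The maps $\eta(t)$ are immersions, so the set of $t\in[0,1]$ for which $\eta(t)$ is not injective on $\overline{\Omega^\eps}$ is closed. It contains $1$ and not $0$. Let $T^*>0$ be its least element. By the inverse function theorem, if $\eta(t)$ identifies two distinct interior points, then so does $\eta(s)$ for all $s$ near $t$. Hence $T^*<1$, and $\eta(T^*)$ is injective in the interior. Thus $(\overline{\Omega^\eps},\eta(T^*))$ is a splash domain. The formulas \eqref{Eul} give a solution with the required initial domain and magnetic field which splashes at time $T^*$.

Finally, let $(x,\tilde x)$ be a contact pair. Put $z_0=\eps x'$ and
\[
Y(\hat x)=E(z_0,T^*)\hat x'+\zeta_0(z_0,\hat x_d,T^*).
\]
Since $n\cdot\p_y\zeta_0=1$, we have $n(z_0,T^*)\cdot(Y(x)-Y(\tilde x))=x_d-\tilde x_d$. As $n$, $E^\dagger$ and $\p_y\zeta_0$ are bounded, it follows that $|Y(x)-Y(\tilde x)|\ge c'|x-\tilde x|$, with $c'>0$ independent of $\eps$. The segment from $x$ to $\tilde x$ lies in $\overline{\Omega^\eps}$. On it, \eqref{ansatz} and \eqref{close} give
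\[
|\nabla\eta(T^*)-\nabla Y|\le C\eps(1+|x-\tilde x|).
\]
Since $\eta(x,T^*)=\eta(\tilde x,T^*)$, we conclude that $c'\le C\eps(1+|x-\tilde x|)$. For small $\eps$ this gives $|x-\tilde x|\ge c'/(2C\eps)\ge c\operatorname{diam}\Omega^\eps$.
\end{proof}

\end{document}
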